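\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ha}{\widehat\alpha_n}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{assM}{Assumption $(\mathcal M)$}

\title{An elementary proof of the uniform Berry--Esseen theorem\\
for $M$-estimators of geometrically ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herv\'e, Ledoux and Patilea obtained a Berry--Esseen bound for $M$-estimators
that is uniform over a family of $V$-geometrically ergodic Markov chains. Their
proof rests on the Keller--Liverani perturbation theorem and on the
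differentiation of resolvents between weighted spaces. We give a short proof
that needs neither spectral theory nor regeneration. The only result quoted is
Esseen's smoothing inequality. The proof also lowers the required moment
exponent from $3+\varepsilon$ to $3$ and removes a non-degeneracy hypothesis.
\end{abstract}

\section{Introduction}

Suppose that we observe a Markov chain $X_0,\dots,X_n$ whose transition kernel
$Q_\theta$ depends on an unknown $\theta\in\Theta$. Write $\P_{\theta,\mu}$ and
$\E_{\theta,\mu}$ for probability and expectation when $X_0$ has law $\mu$. The
kernels are assumed to be $V$-geometrically ergodic, with a weight $V\ge1$ and
constants common to all $\theta$.

A number $\alpha_0=\alpha_0(\theta)$ in an open interval $\cA\subset\R$ is to be
estimated. An \emph{$M$-estimator} is an $\cA$-valued statistic $\ha$ that
minimizes
\[
M_n(\alpha):=\frac1n\sum_{k=1}^nF(\alpha,X_{k-1},X_k)
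\]
up to a deterministic error $c_n\to0$. Herv\'e, Ledoux and Patilea
\cite[Theorem~3]{HLP} gave conditions under which
\begin{equation}\tag{BE}
\sup_{\theta\in\Theta}\sup_{u\in\R}\Bigl|\P_{\theta,\mu}\Bigl\{
\frac{\sqrt n}{\tau(\theta)}(\ha-\alpha_0)\le u\Bigr\}-\Gamma(u)\Bigr|
=O(n^{-1/2}),
\end{equation}
with $\Gamma$ the standard normal distribution function and $\tau(\theta)^2$ the
asymptotic variance. Our purpose is to prove their theorem more simply.

As in \cite{HLP}, there are two ingredients: a reduction to additive functionals
$S_n=\sum_{k=1}^n\xi(X_{k-1},X_k)$, and a Berry--Esseen bound for $S_n$ with a
controlled constant. The second is the difficult one. In \cite{HLP} it is
obtained by constructing the leading eigenvalue of the Fourier kernel
$Q_t(x,dy)=e^{it\xi(x,y)}Q_\theta(x,dy)$ and differentiating it three times.
Here we only write down a function $\phi$ such that
$Q_t\phi=e^{-\sigma^2t^2/2}\phi+O(|t|^3)$, and we use this relation twice.
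Together with the trivial bound $\|Q_t^n\|\le C$, it shows that $Q_t$ contracts
after $O(t^{-2})$ steps, so that $\|Q_t^n\|\le Ce^{-cnt^2}$. Together with this
improved bound, it gives the same estimate of the characteristic function as for
independent summands.

Section~\ref{s:red} contains the reduction, for arbitrary observations.
Section~\ref{s:add} treats additive functionals. In Section~\ref{s:main} the two
are combined into the main result:
\begin{enumerate}
\item[(R)] \emph{The bound of \cite[Theorem~3]{HLP} holds, and for this it is
enough that the functionals $F'$ and $F''$ (typically the first two derivatives
of $F$ in $\alpha$) satisfy $|F'|^3+|F''|^3\le C(V(x)+V(y))$ at
$\alpha=\alpha_0$.}
\end{enumerate}
The proof in \cite{HLP} uses two conventions that its statement leaves implicit:
$F''$ is the derivative of $F'$, and a Lipschitz constant is normalized. They are
spelled out in Remark~\ref{r:comp}. Section~\ref{s:ex} and the Appendix concern
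only the second convention and are not part of the proof of (R).

We end with the earlier work on which this note draws. Bracketing the estimating
equation by quadratics, and applying a Berry--Esseen bound to linear combinations
of $F'$ and $F''$, is Pfanzagl's method \cite{Pfa}, which \cite{HLP} follows. We
apply it on a neighborhood of $\alpha_0$ of fixed size, which avoids the
localization at scale $\sqrt{\ln n/n}$ made in \cite{HLP}. For i.i.d.\ data,
Pinelis \cite{Pin} also brackets on a fixed neighborhood, and then uses a
Berry--Esseen theorem for the multivariate delta method. An analog of (BE) for
$\rho$-mixing chains is in \cite{FHL}.

For additive functionals, the closest work is Herv\'e's \cite{Her}. He reaches
the exponent $3$ for sums $\sum\xi(X_k)$ by combining a martingale reduction with
the Keller--Liverani theorem \cite{KL}. The spectral method used in \cite{HLP} is
developed in \cite{HP}. Other routes go through regeneration \cite{Bol,DGM} or,
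for kernels with bounded densities, through complex cones \cite{DH} or Stein's
method \cite{CQZ}. The individual devices below are classical. The martingale
decomposition is that of Gordin and Lif\v sic \cite{GL}, and $\phi$ is a perturbed
test function in the sense of \cite{PSV}. The contraction step uses a
Doeblin--Fortet type bound and weak continuity in $t$, the same kind of estimates
that \cite{HLP} feeds into the theorem of \cite{KL}. What we add is the double
use of $\phi$, which makes that theorem and all differentiation in $t$
unnecessary.

\section{Pfanzagl's bracketing on a fixed neighborhood}\label{s:red}

\subsection{Statement}

Fix $n\ge1$ and three real random variables $\Delta,M',M''$ on a probability
space. Later, $\Delta$ will be $\ha-\alpha_0$, and
\[
L(h):=M'+hM'',\qquad h\in\R,
\]
will be the linearization of the estimating equation at $\alpha_0$.

\begin{assumptions}
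There are numbers $B\ge1$, $r,p\ge0$ and $m,\sigma_1,K,d\in[1/B,B]$ with the
following properties.
\begin{enumerate}
\item[(A1)] On an event $G$ of probability at least $1-p$,
\[
|\Delta|\le d,\qquad M''\ge2Kd,\qquad |L(\Delta)|\le K\Delta^2+r.
\]
\item[(A2)] For each $|h|\le1/B$ there is $s(h)>0$ such that
$|s(h)-\sigma_1|\le B|h|$ and
\[
\sup_{v\in\R}\Bigl|\P\Bigl\{\frac{\sqrt n}{s(h)}\bigl(mh-L(h)\bigr)\le v\Bigr\}
-\Gamma(v)\Bigr|\le\frac B{\sqrt n}.
\]
\end{enumerate}
\end{assumptions}

Since $\Gamma$ is continuous, (A2) also holds with ``$<v$'' in place of
``$\le v$''.

\begin{theo}\label{t:red}
Assume {\rm(A1)} and {\rm(A2)}, and set $\tau:=\sigma_1/m$. Then, for some $C$
depending only on $B$,
\[
\sup_{u\in\R}\bigl|\P\{\sqrt n\,\Delta/\tau\le u\}-\Gamma(u)\bigr|
\le p+C\bigl(n^{-1/2}+\sqrt n\,r\bigr).
\]
\end{theo}

\subsection{Proof of Theorem~\ref{t:red}}

Put $h:=u\tau/\sqrt n$, and suppose first that $|h|\le h_0:=1/(8B^4)$. On $G$,
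both functions $z\mapsto L(z)\pm Kz^2$ are non-decreasing on $[-d,d]$. Comparing
their values at $h$ and at $\Delta$, we get, on $G$,
\[
\Delta\le h\ \Longrightarrow\ L(h)+Kh^2\ge-r,
\qquad
\Delta>h\ \Longrightarrow\ L(h)-Kh^2\le r.
\]
Hence, by (A2),
\begin{equation}\label{e:br}
\Gamma(v_-)-\frac B{\sqrt n}-p\le\P\{\Delta\le h\}
\le\Gamma(v_+)+\frac B{\sqrt n}+p,
\end{equation}
where
\[
v_\pm:=\frac{\sqrt n\,\bigl(mh\pm(Kh^2+r)\bigr)}{s(h)}
=q_\pm u\pm\frac{\sqrt n\,r}{s(h)},
\qquad q_\pm:=\frac{\sigma_1\pm K\tau h}{s(h)}.
\]
We have $s(h)\ge1/(2B)$ and $\tau\le B^2$, so $|q_\pm-1|\le4B^4|h|\le1/2$. By the
mean value theorem,
\[
|\Gamma(v_\pm)-\Gamma(u)|\le2B\sqrt n\,r+4B^4|hu|e^{-u^2/8}
\le2B\sqrt n\,r+\frac{4B^6}{\sqrt n}\,u^2e^{-u^2/8}.
\]
With \eqref{e:br}, this gives a bound $\varepsilon$ of the required form for all
$|u|\le u_0:=\sqrt n\,h_0/\tau$.

By monotonicity, both distribution functions lie in $[\Gamma(u_0)-\varepsilon,1]$
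for $u>u_0$, and in $[0,\Gamma(-u_0)+\varepsilon]$ for $u<-u_0$. These intervals
have length $\varepsilon+\Gamma(-u_0)$, and
$\Gamma(-u_0)\le1/u_0\le8B^6/\sqrt n$. \qed

\section{Additive functionals of geometrically ergodic chains}\label{s:add}

\subsection{The model}

Let $(E,\mathcal E)$ be the state space and let $V:E\to[1,\infty)$ be measurable.
The initial law $\mu$ may depend on $\theta$. The assumption on the chain is that
of \cite{HLP}.

\begin{assM}
Each $Q_\theta$ has an invariant probability $\pi_\theta$, and:
\begin{enumerate}
\item[(VG1)] $b:=\sup_\theta\max\{\pi_\theta(V),\mu(V)\}<\infty$.
\item[(VG2)] For each $\gamma\in(0,1]$ there are $A<\infty$ and $\kappa\in(0,1)$
such that $|Q_\theta^nf-\pi_\theta(f)|\le A\kappa^nV^\gamma$ for all $\theta$, all
$n\ge1$ and all measurable complex $f$ with $|f|\le V^\gamma$.
\end{enumerate}
\end{assM}

Only $\gamma\in\{\frac13,\frac12,\frac23,1\}$ will occur, and we fix $A,\kappa$
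valid for these four values. In the rest of this section $\theta$ is fixed and
dropped from the notation, and $\E_x$ refers to the chain started at $x$. Put
$U(x,y):=V(x)+V(y)$. Assumption $(\mathcal M)$ gives
\begin{equation}\label{e:drift}
Q^nV^\gamma\le b+A\kappa^nV^\gamma\quad(n\ge1),\qquad
\E_x[U(x,X_1)^\gamma]\le(1+b+A)V(x)^\gamma.
\end{equation}

\subsection{A Berry--Esseen bound with a uniform constant}

A measurable $\xi:E^2\to\R$ is \emph{centered} if $\E_\pi[\xi(X_0,X_1)]=0$. Write
$S_n=S_n(\xi):=\sum_{k=1}^n\xi(X_{k-1},X_k)$, and consider the condition
\begin{equation}\tag{$H_q$}
|\xi|^q\le C_\xi\,U\quad\text{on }E^2.
\end{equation}
As $U\ge1$, it gets stronger as $q$ grows. Throughout this section, constants
depend only on $A,\kappa,b,C_\xi$ and, once it is introduced, on $\sigma_0$. In
particular they do not depend on $\theta$. The value of $C$ may change from line
to line.

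\begin{pro}\label{p:var}
Assume $(\mathcal M)$, and let $\xi$ be centered and satisfy $(H_2)$. Then
$\E_\mu[S_n^2]\le Cn$, and $\sigma(\xi):=\lim_n(\E_\mu[S_n^2]/n)^{1/2}$ exists and
does not depend on $\mu$. The map $\xi\mapsto\sigma(\xi)$ is a seminorm.
\end{pro}

\begin{theo}\label{t:add}
Assume $(\mathcal M)$. Let $\xi$ be centered and satisfy $(H_3)$, and suppose that
$\sigma:=\sigma(\xi)\ge\sigma_0>0$. Then, for all $n\ge1$,
\[
\sup_{u\in\R}\Bigl|\P_\mu\Bigl\{\frac{S_n}{\sigma\sqrt n}\le u\Bigr\}
-\Gamma(u)\Bigr|\le\frac C{\sqrt n}.
\]
\end{theo}

The theorem follows from the next estimate, proved in Section~\ref{s:lem}.

\begin{lem}\label{l:cf}
Under the hypotheses of Theorem~\ref{t:add}, there are constants $C,c,\delta>0$
such that
\[
\bigl|\E_\mu[e^{itS_n}]-e^{-n\sigma^2t^2/2}\bigr|
\le C\bigl(|t|+n|t|^3\bigr)e^{-cnt^2}
\qquad(n\ge1,\ |t|\le\delta).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p:var}]
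We first solve the Poisson equation. If $|\zeta|\le CU^\gamma$, then
$\bar\zeta(x):=\E_x[\zeta(x,X_1)]$ satisfies $|\bar\zeta|\le CV^\gamma$ by
\eqref{e:drift}. By (VG2), the series
$R\zeta:=\sum_{j\ge0}(Q^j\bar\zeta-\pi(\bar\zeta))$ converges absolutely and is
dominated by $CV^\gamma$. Thus $R\zeta-QR\zeta=\bar\zeta-\pi(\bar\zeta)$.

Now let $\xi$ be centered and satisfy $(H_q)$ with $q=2$ or $3$. Define in turn
\[
g:=R\xi,\qquad D(x,y):=\xi(x,y)+g(y)-g(x),\qquad w:=R(D^2),
\]
and let $\sigma:=\E_\pi[D(X_0,X_1)^2]^{1/2}$. Taking $\gamma=1/q$ and then
$\gamma=2/q$ above, we obtain
\begin{gather}
|g|\le CV^{1/q},\qquad |D|\le CU^{1/q},\qquad |w|\le CV^{2/q},\qquad\sigma\le C,
\label{e:size}\\
\E_x[D(x,X_1)]=0,\qquad \E_x[D(x,X_1)^2+w(X_1)]=\sigma^2+w(x).
\label{e:poisson}
\end{gather}
By \eqref{e:poisson}, $S_n(D)=S_n+g(X_n)-g(X_0)$ is a martingale with second
moment $n\sigma^2+\E_\mu[w(X_0)-w(X_n)]$. Since $g^2+|w|\le CV$ and
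$\sup_n\E_\mu[V(X_n)]\le C$, it follows that
$|\E_\mu[S_n^2]^{1/2}-\sigma\sqrt n|\le C$. Hence $\E_\mu[S_n^2]\le Cn$ and
$\sigma(\xi)=\sigma$. This is a seminorm because $D$ is linear in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:add}]
Esseen's smoothing inequality \cite[Chapter~V, \S1]{Pet} states that, for an
absolute constant $C_0$, every real random variable $Z$ and every $T>0$,
\[
\sup_{u}|\P\{Z\le u\}-\Gamma(u)|
\le C_0\int_{-T}^T\frac{|\E[e^{isZ}]-e^{-s^2/2}|}{|s|}\,ds+\frac{C_0}T.
\]
Take $Z=S_n/(\sigma\sqrt n)$ and $T=\delta\sigma\sqrt n$, and substitute
$s=t\sigma\sqrt n$. By Lemma~\ref{l:cf}, the right side is at most
\[
C\int_\R(1+nt^2)e^{-cnt^2}\,dt+\frac{C_0}{\delta\sigma_0\sqrt n}
\le\frac C{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l:cf}}\label{s:lem}

Write $\|f\|:=\sup_E|f|/V$ for measurable complex $f$, and use the same symbol for
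the associated operator norm. Let $0<|t|\le1$, and set
\[
\lambda:=e^{-\sigma^2t^2/2},\qquad Q_tf(x):=\E_x[e^{it\xi(x,X_1)}f(X_1)].
\]
By the Markov property, $Q_t^nf(x)=\E_x[e^{itS_n}f(X_n)]$. So
$|Q_t^nf|\le Q^n|f|$, and \eqref{e:drift} yields
\begin{equation}\label{e:triv}
\|Q_t^n\|\le C\qquad(n\ge0).
\end{equation}

\medskip\noindent$\bullet$ \emph{An approximate eigenfunction.}
With $g,D,w$ as in \eqref{e:size}--\eqref{e:poisson} for $q=3$, put
\[
\phi:=e^{itg}\bigl(1-\tfrac12t^2w\bigr).
\]
Then $\|\phi-1\|\le C|t|$ and
$Q_t\phi(x)=e^{itg(x)}\,\E_x[e^{itD(x,X_1)}(1-\frac12t^2w(X_1))]$. Writing
$D=D(x,y)$, Taylor's formula and \eqref{e:size} give
\[
\Bigl|e^{itD}\bigl(1-\tfrac12t^2w(y)\bigr)
-\Bigl(1+itD-\tfrac12t^2\bigl(D^2+w(y)\bigr)\Bigr)\Bigr|
\le|t|^3\bigl(|D|^3+|D|\,|w(y)|\bigr)\le C|t|^3U(x,y).
\]
Integrate against $Q(x,dy)$. By \eqref{e:poisson} and \eqref{e:drift}, $Q_t\phi$
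is within $C|t|^3$, in norm, of $e^{itg}(1-\frac12t^2(\sigma^2+w))$. So is
$\lambda\phi$, because $|\lambda-1+\frac12\sigma^2t^2|\le Ct^4$. Therefore
$\|Q_t\phi-\lambda\phi\|\le C|t|^3$. From the telescoping identity
\[
Q_t^n1-\lambda^n=(Q_t^n-\lambda^n)(1-\phi)
+\sum_{j=0}^{n-1}\lambda^{n-1-j}Q_t^j(Q_t\phi-\lambda\phi)
\]
we obtain the inequality that will be used twice:
\begin{equation}\label{e:key}
\|Q_t^n1-\lambda^n\|\le C|t|\bigl(\|Q_t^n\|+\lambda^n\bigr)
+C|t|^3\sum_{j=0}^{n-1}\lambda^{n-1-j}\|Q_t^j\|.
\end{equation}

\medskip\noindent$\bullet$ \emph{First use: $Q_t$ contracts after $O(t^{-2})$ steps.}
Since $\sigma\ge\sigma_0$, we have $\sum_{j\ge0}\lambda^j\le C/t^2$. So
\eqref{e:triv} and \eqref{e:key} give
\begin{equation}\label{e:one}
\|Q_t^n1\|\le\lambda^n+C|t|.
\end{equation}
To pass from the function $1$ to any $f$ with $\|f\|\le1$, we show that
$Q_t^{2k}f$ is nearly constant. Let $k\ge1$. By \eqref{e:drift},
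$|Q_t^kf|\le b+A\kappa^kV$. Truncating the modulus at $b$, we can write
\[
Q_t^kf=f_1+f_2,\qquad |f_1|\le b,\qquad\|f_2\|\le A\kappa^k.
\]
Then
\[
Q_t^{2k}f-\pi(f_1)=Q_t^kf_2+\bigl(Q^kf_1-\pi(f_1)\bigr)+(Q_t^k-Q^k)f_1.
\]
The first two terms on the right have norm at most $C\kappa^k$, by \eqref{e:triv}
and (VG2). The third is bounded at $x$ by $b|t|\,\E_x|S_k|\le Ck|t|V(x)$, by
$|\xi|\le CU$ and \eqref{e:drift}. Now apply $Q_t^n$, and use \eqref{e:triv},
\eqref{e:one} and $|\pi(f_1)|\le b$. For some constant $C_1$,
\[
\|Q_t^{n+2k}\|\le C_1\bigl(e^{-n\sigma_0^2t^2/2}+\kappa^k+k|t|\bigr)
\qquad(n,k\ge1).
\]
Choose constants $\ell>0$, $k\ge1$ and then $\delta\in(0,1]$ so that each of
$e^{-\ell\sigma_0^2/2}$, $\kappa^k$ and $k\delta$ is at most $1/(6C_1)$. For
$0<|t|\le\delta$, the integer $N:=\lceil\ell/t^2\rceil+2k$ satisfies
$\|Q_t^N\|\le1/2$ and $N\le(\ell+1+2k)/t^2$. By submultiplicativity and
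\eqref{e:triv}, there is a constant $c\in(0,\sigma_0^2/2]$ such that
\begin{equation}\label{e:decay}
\|Q_t^n\|\le C\,2^{-\lfloor n/N\rfloor}\le2Ce^{-cnt^2}
\qquad(n\ge0,\ 0<|t|\le\delta).
\end{equation}

\medskip\noindent$\bullet$ \emph{Second use: the characteristic function.}
Inserting \eqref{e:decay} and $\lambda\le e^{-ct^2}$ into \eqref{e:key}, we get
\[
\|Q_t^n1-\lambda^n\|\le C\bigl(|t|+n|t|^3\bigr)e^{-cnt^2}.
\]
As $\E_\mu[e^{itS_n}]=\mu(Q_t^n1)$ and $\mu(V)\le b$, the lemma follows. (The case
$t=0$ is trivial.) \qed

\section{The uniform bound for $M$-estimators}\label{s:main}

Let $F',F''$ be measurable real functions on $\cA\times E^2$, and let
$M_n',M_n''$ be formed from them as $M_n$ is formed from $F$. As in \cite{HLP},
$F'$ need not be the derivative of $F$. Write $F_0':=F'(\alpha_0,\cdot,\cdot)$ and
$F_0'':=F''(\alpha_0,\cdot,\cdot)$, and let $\sigma_\theta(\cdot)$ be the seminorm
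of Proposition~\ref{p:var} for the kernel $Q_\theta$. The conditions are numbered
as in \cite{HLP}.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item[(V0)] $F_0'$ and $F_0''$ satisfy $(H_3)$ with a constant independent of
$\theta$.
\item[(V1)] $\E_{\theta,\pi_\theta}[F_0'(X_0,X_1)]=0$ for all $\theta$.
\item[(V2)] $m(\theta):=\E_{\theta,\pi_\theta}[F_0''(X_0,X_1)]$ has a positive
infimum $\underline m$.
\item[(V3)] $\sup_\theta\P_{\theta,\mu}\{|M_n'(\ha)|>r_n\}=O(n^{-1/2})$ for some
numbers $r_n\ge0$.
\item[(V4)] $\sigma_1(\theta):=\sigma_\theta(F_0')$ has a positive infimum
$\underline\sigma_1$.
\item[(V5)] There are $\eta\in(0,1/2]$ and $\Lambda>0$ such that, for all
$\theta,\alpha,x,y$,
\[
|F'(\alpha,x,y)-F_0'(x,y)-(\alpha-\alpha_0)F_0''(x,y)|
\le\frac\Lambda2(\alpha-\alpha_0)^2\bigl(V(x)^\eta+V(y)^\eta\bigr).
\]
\item[(V6)] $\sup_\theta\P_{\theta,\mu}\{|\ha-\alpha_0|\ge d\}\le\gamma_n$, where
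$d:=\inf_\theta m(\theta)/(4\Lambda\pi_\theta(V^\eta))$.
\end{enumerate}
\end{assumptions}

By (V0), (VG1) and Proposition~\ref{p:var}, $m(\theta)$ and $\sigma_1(\theta)$ are
also bounded above. Moreover $1\le\pi_\theta(V^\eta)\le b$, so that $d>0$.

\begin{theo}\label{t:main}
Assume $(\mathcal M)$ and {\rm(V0)--(V6)}, and set
$\tau(\theta):=\sigma_1(\theta)/m(\theta)$. There is a constant $C$ such that, for
all $n\ge1$,
\[
\sup_{\theta\in\Theta}\sup_{u\in\R}\Bigl|\P_{\theta,\mu}\Bigl\{
\frac{\sqrt n}{\tau(\theta)}(\ha-\alpha_0)\le u\Bigr\}-\Gamma(u)\Bigr|
\le C\Bigl(\frac1{\sqrt n}+\sqrt n\,r_n+\gamma_n\Bigr).
\]
\end{theo}

In particular, (BE) holds when $r_n=O(1/n)$ and $\gamma_n=O(n^{-1/2})$.

\begin{rem}[Comparison with the original statement]\label{r:comp}
The conclusion is that of \cite[Theorem~3]{HLP}. Conditions (V0)--(V4) follow
from their namesakes there, which ask for more: $(H_q)$ with some $q>3$ uniformly
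in $\alpha$, uniqueness of the zero in (V1), and a positive lower bound on the
asymptotic variance of $F_0''$. The last two conditions of \cite{HLP} read:
\begin{enumerate}
\item[(V5$^*$)] $|F''(\alpha,\cdot,\cdot)-F''(\tilde\alpha,\cdot,\cdot)|
\le\Lambda|\alpha-\tilde\alpha|\,U^\eta$, with $0<\eta<1/2$;
\item[(V6$^*$)] condition (V6) with $d$ replaced by
$d_*:=\inf_\theta m(\theta)/(8\pi_\theta(V^\eta))$.
\end{enumerate}
When checking its condition (A5), \cite{HLP} passes from (V5$^*$) to the Taylor
bound (V5) with $\Lambda=2$. For that value $d=d_*$, so Theorem~\ref{t:main}
contains the theorem proved there. The passage rests on two tacit conventions.

First, $F''=\partial F'/\partial\alpha$. Then (V5$^*$) implies (V5) with the same
$\Lambda$, by Taylor's formula. Some link between $F'$ and $F''$ is indispensable,
since replacing $F''$ by $2F''$ preserves all the printed hypotheses and halves
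$\tau(\theta)$.

Second, $\Lambda\le2$. Then $d\ge d_*$, so (V6$^*$) implies (V6). If
$F'=\partial F/\partial\alpha$, this convention can be dropped: the Appendix shows
that (V6$^*$) suffices for every $\Lambda$. For general $F'$ it cannot be dropped,
as Section~\ref{s:ex} shows.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We apply Theorem~\ref{t:red} under $\P_{\theta,\mu}$, with
$\beta:=\pi_\theta(V^\eta)$ and
\[
\Delta=\ha-\alpha_0,\quad M'=M_n'(\alpha_0),\quad M''=M_n''(\alpha_0),\quad
K=\tfrac32\Lambda\beta,\quad r=r_n.
\]
The numbers $m=m(\theta)$, $\sigma_1=\sigma_1(\theta)$, $K$ and $d$ stay in a
compact subset of $(0,\infty)$. Constants below depend neither on $n$ nor on
$\theta$.

\emph{Condition} (A1). Let
$W_n:=n^{-1}\sum_{k=1}^n(V(X_{k-1})^\eta+V(X_k)^\eta)$ and
\[
G:=\bigl\{|\Delta|\le d,\ \ |M_n'(\ha)|\le r_n,\ \ M''\ge\tfrac34m,\ \
W_n\le3\beta\bigr\}.
\]
The functions $F_0''-m$ and $V(x)^\eta+V(y)^\eta-2\beta$ are centered and satisfy
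$(H_2)$ uniformly in $\theta$. By Proposition~\ref{p:var}, $M''-m$ and
$W_n-2\beta$ have second moments at most $C/n$. Chebyshev's inequality, (V3) and
(V6) then give $\P_{\theta,\mu}(G^c)\le p:=Cn^{-1/2}+\gamma_n$. On $G$ we have
$2Kd=3\Lambda\beta d\le\frac34m\le M''$ and, by (V5),
\[
|L(\Delta)|\le|M_n'(\ha)|+\tfrac12\Lambda W_n\Delta^2\le r_n+K\Delta^2.
\]

\emph{Condition} (A2). We have $mh-L(h)=S_n(\xi_h)/n$, where
$\xi_h:=-F_0'-h(F_0''-m)$. This function is centered and satisfies $(H_3)$
uniformly in $\theta$ and $|h|\le1$. Put $s(h):=\sigma_\theta(\xi_h)$. By
Proposition~\ref{p:var},
\[
|s(h)-\sigma_1|\le|h|\,\sigma_\theta(F_0''-m)\le C|h|.
\]
So $s(h)\ge\underline\sigma_1/2$ on an interval around $0$ that does not depend on
$\theta$. There Theorem~\ref{t:add} applies to $\xi_h$ with
$\sigma_0=\underline\sigma_1/2$. This gives (A2) for a sufficiently large constant
$B$, and Theorem~\ref{t:red} concludes the proof.
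\end{proof}

\section{An example: the radius in (V6) must depend on $\Lambda$}\label{s:ex}

Let $\Theta=(-1,0)$, $\cA=(-5,5)$, $E=\R^2$, $V(x)=1+|x|^4$ and $\eta=1/4$. Let
$X_k=(Y_k,Z_k)$ be i.i.d., with independent coordinates uniform on
$[\theta-1,\theta+1]$ and $[\frac12,\frac32]$. With $a:=1/100$ and
$\psi(\alpha):=\alpha(1-\alpha/a)^2$, define, at $(\alpha,X_{k-1},X_k)$,
\[
F=Z_k\psi(\alpha)^2-2Y_k\psi(\alpha),\qquad F'=Z_k\psi(\alpha)-Y_k,\qquad
F''=Z_k\psi'(\alpha).
\]
We have $\psi'\ge1$ on $(-\infty,0]$ and $\psi\ge0$ on $[0,\infty)$. Also $\psi$
increases on $[a,\infty)$, with $\psi(a)=0$ and $\psi(2a)=2a$. The true value
$\alpha_0<0$ is the unique solution of $\psi=\theta$. Let $\ha$ be the largest
solution of $\psi=T_n$, where $T_n:=\sum_1^nY_k/\sum_1^nZ_k\in[-4,2]$. It
minimizes $M_n$, and $M_n'(\ha)=0$.

Assumption $(\mathcal M)$, the domination conditions of \cite{HLP} and (V5$^*$)
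clearly hold, the last with a large $\Lambda$. Moreover $m(\theta)\ge1$,
$\sigma_1(\theta)^2=\frac13+\frac{\theta^2}{12}$, and $F_0''$ has variance
$m(\theta)^2/12$. Since $V(X_k)\le81$, we have $d_*\ge1/24>3a$. The event
$|T_n-\theta|\le a$ has probability $1-O(1/n)$ uniformly in $\theta$. On it, either
$T_n<0$ and $|\ha-\alpha_0|\le a$, or $T_n\ge0$ and $-a\le\alpha_0<\ha\le2a$. So
(V6$^*$) holds with $\gamma_n=O(1/n)$.

However, $T_n\ge0$ implies $\ha-\alpha_0>a$, and for fixed $n$ the probability
that $T_n\ge0$ tends to $1/2$ as $\theta\uparrow0$. As $\tau(\theta)\le1$, the left
side of (BE) is at least $\Gamma(a\sqrt n)-1/2$, which does not tend to zero.

\section{Conclusion}

The uniform Berry--Esseen theorem for $M$-estimators follows from two Poisson
equations, inequality \eqref{e:key}, Esseen's inequality and a monotonicity
argument. No eigenvalue, spectral projection or resolvent is constructed, and only
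one operator norm is used. Uniformity needs no separate verification, because
every estimate in Section~\ref{s:add} involves only the five numbers
$A,\kappa,b,C_\xi,\sigma_0$. Section~\ref{s:red} uses the order of the real line,
so vector parameters are outside its scope, as they are in \cite{HLP}.

\appendix
\section{Complement on the consistency radius}

\begin{pro}
Assume $(\mathcal M)$, {\rm(V0)--(V2)} and {\rm(V5)}, with
$F'=\partial F/\partial\alpha$ and $F''=\partial F'/\partial\alpha$. Assume also,
as in \cite{HLP}, that $\ha$ is an $M$-estimator, that $F'(\alpha,\cdot,\cdot)$
satisfies $(H_2)$ uniformly in $\alpha$, and that $\alpha_0$ is the only zero of
$\Psi(\alpha):=\E_{\theta,\pi_\theta}[F'(\alpha,X_0,X_1)]$. Then {\rm(V6$^*$)}
implies {\rm(V6)} with $\gamma_n+C/n$ in place of $\gamma_n$.
\end{pro}

\begin{proof}
By (V5), for $|h|\le d$ with $\alpha_0+h\in\cA$,
\[
|\Psi(\alpha_0+h)-m(\theta)h|\le\Lambda\pi_\theta(V^\eta)h^2\le m(\theta)|h|/4.
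\]
The function $\Psi$ is continuous by dominated convergence and vanishes only at
$\alpha_0$. It therefore has the sign of $\alpha-\alpha_0$ throughout $\cA$, and
\[
\int_{\alpha_0}^\alpha\Psi\ge\tfrac38\,\underline m\,d^2=:2\varepsilon
\qquad\text{whenever }|\alpha-\alpha_0|\ge d.
\]
On the other hand,
$\int_{\alpha_0}^{\ha}M_n'=M_n(\ha)-M_n(\alpha_0)\le c_n\le\varepsilon$ for large
$n$. For such $n$, the event $d\le|\ha-\alpha_0|<d_*$ forces
\[
J:=\int_I|M_n'-\Psi|\ge\varepsilon,\qquad I:=\cA\cap(\alpha_0-d_*,\alpha_0+d_*).
\]
The Cauchy--Schwarz inequality and Proposition~\ref{p:var}, applied to
$F'(\alpha,\cdot,\cdot)-\Psi(\alpha)$, give $\E_{\theta,\mu}[J^2]\le C/n$. So this
event has probability at most $C/n$, uniformly in $\theta$. The finitely many
remaining $n$ are covered by enlarging $C$.
\end{proof}

\end{document}
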